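# The switching rook polynomial conjecture holds for simple polyominoes and fails in general

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Qureshi, Rinaldo and Romeo that the $h$-polynomial of the coordinate ring of a simple polyomino is its switching rook polynomial. It follows that the regularity is the rook number, that the $h$-vector is ultra log-concave, and that the $h$-vector is $\gamma$-positive in the Gorenstein case. For polyominoes with holes we disprove both the $h$-polynomial formula and the regularity formula. The same constructions give polyomino ideals that are not Cohen–Macaulay or not radical, and a counterexample to the zig-zag walk conjecture. No proof relies on computer calculation.

## 1. Introduction

### Definitions

The *cell* $\langle i,j\rangle$ is the square $[i,i+1]\times[j,j+1]$, where $i,j\in\mathbb Z$. A *polyomino* $P$ is a finite, nonempty, edge-connected set of cells. We write $|P|$ for the number of its cells, $\overline P$ for their union, and $V$ for the set of their vertices. The polyomino is *simple* if the cells outside $P$ are also edge-connected. It is *thin* if it contains no $2\times2$ block of cells.

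An *inner rectangle* is a rectangle $R=[a,a']\times[b,b']$ that is a union of cells of $P$. Let $K$ be any field and $S=K[x_v:v\in V]$. Following Qureshi [Q], let $I_P\subset S$ be the ideal generated by the *inner minors*
$$f_R=x_{(a,b)}x_{(a',b')}-x_{(a,b')}x_{(a',b)},$$
and put $K[P]=S/I_P$. The Hilbert series of $K[P]$ is $h_P(t)/(1-t)^{\dim K[P]}$, and $h_P(t)=\sum h_kt^k$ is the *$h$-polynomial*.

A *row* (*column*) of $P$ is a maximal horizontal (vertical) run of consecutive cells. A *rook placement* is a set of cells of $P$, no two in the same row or column. The *rook number* $r(P)$ is the largest size of a placement. If two rooks occupy opposite corner cells of an inner rectangle, a *switch* moves them to the other two corner cells. Let $\tilde r_k$ be the number of placements of $k$ rooks up to switches. The *switching rook polynomial* is $\tilde r_P(t)=\sum\tilde r_kt^k$. For thin $P$ it is the ordinary rook polynomial.

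### The problem and previous results

**Conjecture 1** (Qureshi–Rinaldo–Romeo [QRR, Conjecture 3.2]). If $P$ is simple, then $h_P=\tilde r_P$.

**Conjecture 2.** For every polyomino, $h_P=\tilde r_P$ and $\operatorname{reg}K[P]=r(P)$.

The first half of Conjecture 2 is due to Jahangir and Navarra [JN, Conjecture 4.9], and for thin polyominoes to Rinaldo and Romeo [RR]. The second half is [RR, Question 4.6]. Both halves are conjectured for all collections of cells in [NQR1] and [WG].

The regularity formula was proved for L-convex polyominoes in [EHQR]. Both formulas were known for:

- simple thin polyominoes [RR];
- parallelogram polyominoes [QRR];
- frame polyominoes [JN], and closed paths and grid polyominoes (see the survey [NQ]);
- certain convex polyominoes and, by computer, polyominoes with at most 12 cells [NQR1].

The most recent result is that of Wang and Guo [WG]. They prove both formulas when the inner minors form a Gröbner basis for one of two specified lexicographic orders. This hypothesis already fails for a horizontal strip, of any thickness, that steps up once and down once.

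### New results

**Theorem A.** Let $P$ be a simple polyomino with $m$ columns and $n$ rows. The Hilbert series of $K[P]$ is
$$\frac{\tilde r_P(t)}{(1-t)^{m+n+1}}.$$
Hence $h_P=\tilde r_P$ and $\operatorname{reg}K[P]=r(P)$.

**Corollary B.** Let $P$ be as in Theorem A. The sequence $h_k/\binom nk$, $0\le k\le n$, is log-concave. Moreover, the following are equivalent:

1. $K[P]$ is Gorenstein.
2. $\tilde r_P$ is palindromic.
3. $m=n$, and the columns $c_i$ and rows $r_j$ can be numbered so that the relation "$i\preceq j$ if $c_i$ and $r_j$ share a cell" is reflexive and transitive.
4. $h_P(t)=\sum_k\gamma_kt^k(1+t)^{n-2k}$ with integers $\gamma_k\ge0$.

In particular, the Charney–Davis inequality $(-1)^{\lfloor n/2\rfloor}h_P(-1)\ge0$ holds for every Gorenstein simple polyomino. Kummini and Veer [KV] proved it for simple thin polyominoes. Alexandersson and Jal [AJ] proved ultra log-concavity for skew shapes. A geometric description of condition 2, called domino-stability, is given in [NQR2].

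**Theorem C.**

1. There is a thin polyomino with 15 cells for which $h_P\ne\tilde r_P$. Its ideal has height less than $|P|$, and $K[P]$ is not Cohen–Macaulay.
2. There are polyominoes with $\operatorname{reg}K[P]-r(P)$ arbitrarily large.
3. There is a polyomino with 22 cells whose ideal is not radical.
4. There is a polyomino with 28 cells that has no zig-zag walk and whose ideal is not prime.

Thus Conjecture 1 is true and both halves of Conjecture 2 are false. To our knowledge, no non-radical or non-Cohen–Macaulay polyomino ideal was known. Part 4 disproves [MRR, Conjecture 4.6], which is listed as open in [WG] and [L].

### Method

We use two ingredients of the proof by Herzog and Saeedi Madani [HS] that simple and balanced polyominoes coincide.

The first is their key geometric idea. An alternating horizontal and vertical walk yields a rectilinear polygon, the polygon is filled because $P$ is simple, and it can then be shortened at a corner. We apply this to cells rather than vertices.

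The second is the linear independence of the signed corner vectors of the cells (see also [HQS]). There they are exponent vectors. Here we read them as *linear forms* and make them part of a new coordinate system on $S$. In these coordinates $I_P$ degenerates to a toric ideal whose $h$-polynomial visibly counts rook placements.

## 2. The row–column graph

In Sections 2–4, $P$ is a simple polyomino with $m$ columns and $n$ rows.

The set $\mathbb R^2\setminus\overline P$ is connected. Indeed, each of its points can be joined inside it to the centre of a cell not in $P$, and so can the centres of two edge-adjacent such cells. Consequently:

$(\ast)$ *The region bounded by a simple closed polygon contained in $\overline P$ is contained in $\overline P$.*

Let $\Gamma$ be the connected plane graph formed by the vertices and edges of the cells of $P$. Its bounded faces are exactly the cells of $P$. Each horizontal edge belongs to exactly one column, and a column with $k$ cells has $k+1$ horizontal edges. The same holds for vertical edges and rows. So $\Gamma$ has $2|P|+m+n$ edges, and Euler's formula gives
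$$|V|=|P|+m+n+1.\tag{1}$$

Let $H$ be the bipartite graph whose vertices are the columns and rows of $P$, with $c$ adjacent to $r$ when they share a cell. The edges of $H$ are the cells of $P$, and the matchings of $H$ are the rook placements.

**Lemma 2.1.** Every induced cycle of $H$ has length 4. The cells of a 4-cycle are the corner cells of an inner rectangle.

*Proof.* Take an induced cycle of length $2k$. Each of its rows and columns contains two cells of the cycle. Join the centres of these two cells by a segment.

Segments of distinct rows are disjoint, and so are segments of distinct columns. If the segment of a column meets that of a row, they meet at the centre of a common cell. Since the cycle is induced, the column and row are then consecutive on it, and the point is their common endpoint. So the segments form a simple rectilinear polygon $\Pi\subset\overline P$ with $2k$ corners. By $(\ast)$, its interior lies in $\overline P$. For $k=2$ this proves the second assertion, because a 4-cycle in a bipartite graph is induced.

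Suppose $k\ge3$. By the angle sum, $\Pi$ has a corner with interior angle $270^\circ$. Let $r$ be the row of the horizontal side at this corner. Prolong that side past the corner, through the interior of $\Pi$, until it first meets $\Pi$ again at a point $p$. This point lies on a vertical side, possibly at its end. So $p$ is the centre of a cell in a column $c$ of the cycle.

The prolongation lies in $\overline P$, so all cells along it belong to $r$. Thus $c$ and $r$ share the cell centred at $p$. This is not one of the two cells of the cycle in $r$, so it is a chord, a contradiction. ∎

An analogous statement for the graph of maximal edge intervals appears in [QSS].

Form $\widehat H$ from $H$ by adding a new column vertex $c_0$, a new row vertex $r_0$, the edge $c_0r_0$, and all edges $cr_0$ and $c_0r$. Each new vertex is adjacent to the whole opposite side, so an induced cycle through it has length 4. Hence all induced cycles of $\widehat H$ have length 4.

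Let $T=K[y_{cr}:cr\in E(\widehat H)]$. Take an indeterminate $z$, and indeterminates $u_c$ and $w_r$ for the columns and rows of $P$. Put $u_{c_0}=w_{r_0}=1$, and define
$$\pi:T\to K[z,u,w],\qquad y_{cr}\mapsto z\,u_cw_r,\qquad J=\ker\pi .$$
Then $J$ is the toric ideal of $\widehat H$. We use two published results.

**(F1)** (Ohsugi–Hibi [OH].) If all induced cycles of a bipartite graph have length 4, then its toric ideal is generated by the binomials $y_{cr}y_{c'r'}-y_{cr'}y_{c'r}$ of its 4-cycles.

**(F2)** (Ohsugi–Tsuchiya [OT, Propositions 3.3 and 3.4], using Kálmán–Postnikov [KP].) Let $H$ be any bipartite graph. The $h^*$-polynomial of the edge polytope of $\widehat H$ is $\sum_kp_kt^k$, where $p_k$ is the number of distinct vertex sets of $k$-edge matchings of $H$.

In our case this polytope has dimension $m+n$. Its Ehrhart ring is $T/J$, because the incidence matrix of a bipartite graph is totally unimodular. Therefore
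$$\operatorname{Hilb}(T/J;t)=\frac{\sum_kp_kt^k}{(1-t)^{m+n+1}}.\tag{2}$$

**Lemma 2.2.** Two rook placements are related by switches if and only if they occupy the same rows and columns. Hence $\tilde r_k=p_k$.

*Proof.* A switch preserves the occupied rows and columns.

Conversely, let $F$ and $F'$ occupy the same $k$ columns and $k$ rows, and let $y^F,y^{F'}\in T$ be the corresponding monomials. Their difference lies in $J$. By (F1) and the standard description of binomial ideals by moves [EH, Theorem 6.53], we can pass from $y^F$ to $y^{F'}$ by repeatedly replacing one term of a 4-cycle binomial by the other.

All monomials along the way have the same image under $\pi$, namely $z^k$ times $k$ distinct $u$'s and $k$ distinct $w$'s. A monomial with this image has $k$ factors, each of which must contribute both a $u$ and a $w$. It is therefore the monomial of a matching of $H$. So every replacement uses a 4-cycle of $H$, and it is a switch by Lemma 2.1. ∎

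## 3. The degeneration and the proof of Theorem A

### New coordinates

Orient the edges of $\Gamma$ rightwards and upwards. For an edge $e$ from $v$ to $v'$ put $d_e=x_{v'}-x_v$. Fix $v_0\in V$. Define linear forms in $S$, indexed by the edges of $\widehat H$, and give them weights as follows.

| Form | Definition | Weight |
|---|---|---|
| $y_{c_0r_0}$ | $x_{v_0}$ | 0 |
| $y_{cr_0}$ | $d_e$, for $e$ the bottom edge of column $c$ | 1 |
| $y_{c_0r}$ | $d_e$, for $e$ the leftmost edge of row $r$ | 1 |
| $y_{cr}$ | $x_{(i,j)}+x_{(i+1,j+1)}-x_{(i+1,j)}-x_{(i,j+1)}$, where $c$ and $r$ share $\langle i,j\rangle$ | 2 |

The form of a cell equals $d_{\rm top}-d_{\rm bottom}$, and also $d_{\rm right}-d_{\rm left}$. Hence
$$\begin{aligned}d_e&=y_{cr_0}+(\text{forms of weight }2)&&\text{for every horizontal edge $e$ of column }c,\\ d_e&=y_{c_0r}+(\text{forms of weight }2)&&\text{for every vertical edge $e$ of row }r.\end{aligned}\tag{3}$$
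Since $\Gamma$ is connected, every $v\in V$ satisfies
$$x_v=y_{c_0r_0}+(\text{a linear combination of forms of positive weight}).\tag{4}$$
So the forms $y$ span $S_1$. By (1) there are exactly $|V|$ of them, so they form a basis. We use this basis to identify $S$ with $T$.

For $0\ne f\in S$, let $\operatorname{in}(f)$ be its nonzero component of lowest weight. The forms $\operatorname{in}(f)$ with $f\in I_P$ span an ideal $\operatorname{in}(I_P)$. In each degree, this ideal is the associated graded space of $I_P$ for the weight filtration. So it has the same Hilbert function as $I_P$.

**Theorem 3.1.** $\operatorname{in}(I_P)=J$.

*Proof that $J\subset\operatorname{in}(I_P)$.* A 4-cycle of $\widehat H$ contains either one cell of $P$, or two cells in a common row or column, or four cells. In each case these cells lie in an inner rectangle $R=[a,a+p]\times[b,b+q]$; in the last case this is Lemma 2.1. Let $c_1,\dots,c_p$ and $r_1,\dots,r_q$ be the columns and rows of $P$ through the cells of $R$, in order. The binomial of the 4-cycle is a 2-minor of
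$$Y=(y_{c_ir_j})_{0\le i\le p,\ 0\le j\le q}.$$

All 2-minors of $X=(x_{(a+i,b+j)})_{0\le i\le p,\,0\le j\le q}$ lie in $I_P$. Take successive differences in the index $i$, keeping the entries with $i=0$. Then do the same in the index $j$. These are row and column operations, so all 2-minors of the resulting matrix $X'$ lie in $I_P$.

The entry $X'_{00}$ is $x_{(a,b)}$. For $i,j\ge1$, the entry $X'_{i0}$ is $d_e$ for a horizontal edge of $c_i$, the entry $X'_{0j}$ is $d_e$ for a vertical edge of $r_j$, and $X'_{ij}=y_{c_ir_j}$. By (3) and (4), for all $i,j\geq 0$,
$$X'_{ij}=Y_{ij}+(\text{terms of higher weight}).$$
The weight of $Y_{ij}$ is $\min(i,1)+\min(j,1)$, and the entries of $Y$ are distinct variables. So each 2-minor of $Y$ is nonzero and homogeneous for the weight. It is therefore the initial form of the corresponding minor of $X'$. By (F1), $J\subset\operatorname{in}(I_P)$.

*Proof that $\operatorname{in}(I_P)\subset J$.* Label each horizontal edge of $\Gamma$ by the variable $u_c$ of its column, and each vertical edge by $0$. The signed sum of the labels around each cell is zero. The cells are all the bounded faces of $\Gamma$, so the signed sum along every closed walk is zero. We may therefore define
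$$\alpha(v)=1+(\text{signed sum of the labels along a walk from $v_0$ to }v).$$
Thus $\alpha(v)$ is $1$ plus a linear form in the $u_c$. It is constant along vertical edges, and it increases by $u_c$ along horizontal edges of $c$. In the same way define $\beta(v)$, equal to $1$ plus a linear form in the $w_r$. It is constant along horizontal edges, and it increases by $w_r$ along vertical edges of $r$.

Define $\varphi:S\to K[z,u,w]$ by $x_v\mapsto z\,\alpha(v)\beta(v)$. On an inner rectangle, $\alpha$ depends only on the first coordinate and $\beta$ only on the second. Hence $\varphi(I_P)=0$. For suitable vertices $v$ and $v'$,
$$\varphi(y_{c_0r_0})=z,\quad\varphi(y_{cr_0})=zu_c\beta(v),\quad\varphi(y_{c_0r})=z\alpha(v')w_r,\quad\varphi(y_{cr})=zu_cw_r .$$
Give $z$ weight $0$, and give each $u_c$ and $w_r$ weight $1$. Then $\pi$ preserves weights, and $\varphi(y)=\pi(y)+(\text{terms of higher weight})$ for every variable $y$.

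Let $0\neq f\in I_P$, and let $k$ be the weight of $\operatorname{in}(f)$. The component of weight $k$ of $\varphi(f)=0$ is $\pi(\operatorname{in}f)$. So $\operatorname{in}(f)\in J$. ∎

**Proof of Theorem A.** By Theorem 3.1, $K[P]$ and $T/J$ have the same Hilbert series. Equation (2) and Lemma 2.2 give the stated formula. Since $\tilde r_P(1)>0$, we obtain $h_P=\tilde r_P$. By [HS], $K[P]$ is a Cohen–Macaulay domain, so $\operatorname{reg}K[P]=\deg h_P=r(P)$. ∎

## 4. Proof of Corollary B

Call a set $A$ of columns and a set $B$ of rows a *matchable pair* if they are exactly the columns and rows occupied by some rook placement. By Theorem A and Lemma 2.2, $h_k$ counts the matchable pairs with $|A|=|B|=k$.

**Log-concavity.** We use a transversal matroid, as [AJ] does for skew shapes. Let $M$ be the $n\times m$ matrix with independent indeterminates at the edges of $H$ and zeros elsewhere. Its nonzero minors correspond to the matchable pairs. So the column matroid of $[\,\mathrm{Id}_n\mid M\,]$ has exactly $h_k$ bases that use $k$ columns of $M$.

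Brändén and Huh [BH] prove that the basis generating polynomial of a matroid is Lorentzian, and that identifying variables preserves this property. They also prove that if $\sum a_kX^kY^{n-k}$ is Lorentzian, then $a_k/\binom nk$ is log-concave. These results apply to $\sum h_kX^kY^{n-k}$.

**1 ⇔ 2.** A standard graded Cohen–Macaulay domain is Gorenstein if and only if its $h$-polynomial is palindromic (Stanley [St]).

**2 ⇒ 3.** The leading coefficient of $h_P$ is $1$, so all maximum matchings of $H$ have the same vertex set. Suppose a maximum matching misses a vertex $v$. Since $H$ has no isolated vertices, $v$ has a neighbour, and this neighbour is covered by maximality. Rematching it to $v$ gives a maximum matching with a different vertex set, a contradiction. So $m=n$ and $H$ has a perfect matching, which we number $c_1r_1,\dots,c_nr_n$. Then $\preceq$ is reflexive and consists of $h_1$ pairs.

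Let $i=i_0\preceq i_1\preceq\dots\preceq i_s=j$ be a chain of distinct indices, with $s\ge0$. Replace the matching edges $c_{i_a}r_{i_a}$ $(0\le a\le s)$ by the edges $c_{i_a}r_{i_{a+1}}$ $(0\le a<s)$. The new matching misses exactly $r_i$ and $c_j$. So the transitive closure of $\preceq$ has at most $h_{n-1}=h_1$ pairs, and therefore equals $\preceq$.

**3 ⇒ 4.** For preorders this expansion appears in Zhong [Z]; we include the argument. Identify sets of columns and rows with subsets of $\{1,\dots,n\}$. Then $(A,B)$ is matchable if and only if there is a bijection $f:A\to B$ with $i\preceq f(i)$ for all $i\in A$.

Given such an $f$ and $i\in A\setminus B$, iterate $f$ until it leaves $A$. This defines a bijection $A\setminus B\to B\setminus A$, and by transitivity it shows that $(A\setminus B,B\setminus A)$ is matchable. Conversely, a matching of that pair extends to $(A,B)$ by the identity on $A\cap B$. So condition 4 holds, with $\gamma_k$ the number of disjoint matchable pairs of size $k$.

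**4 ⇒ 2.** Each summand is symmetric about $n/2$, and $\gamma_0=1$. ∎

## 5. Polyominoes with holes

In the pictures, `#` is a cell of the polyomino and the bottom left position is $\langle0,0\rangle$. For $Z\subset V$ write $(x_Z)=(x_v:v\in Z)$. We use two elementary facts, valid for every polyomino.

**(E1)** If two adjacent corners of an inner rectangle $R$ lie in $Z$, then $f_R\in(x_Z)$.

**(E2)** $I_P$ has a minimal prime of height $|P|$.

To see (E2), invert all variables. The minors of the single cells then generate the ideal. Each of them expresses the variable at the upper right corner of its cell as a Laurent monomial in variables of smaller coordinate sum. So the quotient is a Laurent polynomial ring in $|V|-|P|$ variables.

### 5.1. The $h$-polynomial: proof of Theorem C(1)

Let $P$ be the following thin polyomino with 15 cells.

```
. # # . .
# . # # .
# # . # #
. # # . #
. . # # #
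```

Let $Q$ consist of $\langle2,0\rangle,\langle3,0\rangle,\langle4,0\rangle,\langle4,1\rangle,\langle4,2\rangle$. Let $Z=\{1,2,3\}\times\{2,3,4\}$. No vertex of $Q$ lies in $Z$.

The inner rectangles not contained in $Q$ are ten single cells and ten dominoes. Each of them has two adjacent corners in $Z$. By (E1), $I_P\subset(x_Z)+I_QS$. Applying (E2) to $Q$ gives
$$\operatorname{ht}I_P\le9+5=14.$$
Since $I_P$ contains no linear form, $h_1=|V|-\dim K[P]=\operatorname{ht}I_P\le14$. But $\tilde r_1=15$. By (E2), $I_P$ also has a minimal prime of height 15, so $K[P]$ is not Cohen–Macaulay. ∎

*Remark.* Deleting $Q$ leaves a collection of ten cells, not edge-connected, whose ideal lies in an ideal generated by nine variables. It too has $h_1\neq\tilde r_1$. This disagrees with the computer verification for collections of ten cells reported in [NQR1]. We do not know the source of the discrepancy, but the containment involves only 18 minors and is easily checked by hand.

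### 5.2. Nilpotents and regularity: proof of Theorem C(2) and C(3)

Let $G$ be the polyomino with 22 cells shown on the left.

```
                    . . . . # # # # # . . . .
. # # # #           . # # # # . # . # # # # .
# # . # .           # # . # . # . # . # . # #
# # # # #           # # # # # # # # # # # # #
# . # . #           # . # . # . . . # . # . #
# # . # #           # # . # # . . . # # . # #
. # # # .           . # # # . . . . . # # # .
```

For odd $N\ge13$, let $P_N$ consist of:

- $G$ and its mirror image under $\langle i,j\rangle\mapsto\langle N-1-i,j\rangle$;
- the cells $\langle i,3\rangle$ for $5\le i\le N-6$, and $\langle i,6\rangle$ for $4\le i\le N-5$;
- for each $5\le i\le N-6$, the cell $\langle i,4\rangle$ if $i$ is odd and the cell $\langle i,5\rangle$ if $i$ is even.

The right picture shows $P_{13}$. The $N-9$ cells in the last item are rows by themselves, and there are 20 other rows. Hence
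$$r(P_N)\le N+11.\tag{5}$$

Put $C=\langle2,2\rangle$, $C'=\langle N-3,2\rangle$, and
$$Z=\big(\{1,\dots,4,\ N-4,\dots,N-1\}\times\{1,\dots,5\}\big)\ \cup\ \big(\{1,\dots,N-1\}\times\{5\}\big).$$
The only inner rectangles containing $C$ are $C$ and $[2,3]\times[2,4]$. Those containing $C'$ are their mirror images. All corners of these four rectangles lie in $Z$.

**A test homomorphism.** For $\omega:\mathbb Z^2\to\mathbb Z$ put
$$\Delta\omega\langle i,j\rangle=\omega(i,j)+\omega(i+1,j+1)-\omega(i+1,j)-\omega(i,j+1).$$
If $\Delta\omega$ vanishes on all cells of $R$, then the two terms of $f_R$ have the same $\omega$-weight, by telescoping.

Let $\zeta$ be the indicator function of $Z$. Then $\Delta\zeta$ is nonzero only at $\langle0,0\rangle,\langle4,0\rangle,\langle4,4\rangle,\langle0,5\rangle$ and their mirror images. None of these cells lies in $P_N$. Let $\kappa$ be the indicator function of the set of $(a,b)$ with $b\le2$ and with $a\le2$ or $a\ge N-2$. Then $\Delta\kappa$ is nonzero only at $C$ and $C'$.

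Let $S'$ be obtained from $S$ by inverting the variables outside $Z$. With indeterminates $\lambda$ and $\varepsilon$, define
$$\psi:S'\to K(\lambda)[\varepsilon],\qquad x_v\mapsto\lambda^{\kappa(v)}\varepsilon^{\zeta(v)}.$$
For every inner rectangle $R$,
$$\psi(f_R)=\begin{cases}\pm(\lambda-1)\varepsilon^2&\text{if $R$ contains $C$ or $C'$,}\\0&\text{otherwise.}\end{cases}\tag{6}$$

**Linking vertices.** The following device also underlies the zig-zag binomials of [MRR]. Say that an inner rectangle *links* $v,v'\in Z$ if they are adjacent corners of it and its other two corners are not in $Z$. Let $L\subset S'$ be the ideal generated by the minors of the linking rectangles. These rectangles contain neither $C$ nor $C'$, so $\psi(L)=0$. If $v$ and $v'$ are linked, then modulo $L$ the variable $x_{v'}$ equals $x_v$ times a Laurent monomial in the variables outside $Z$.

Consecutive vertices in the list
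$$(2,3),(1,3),(1,2),(2,2),(2,1),(3,1),(3,2),(4,2),(4,3),(3,3)$$
are linked, in order, by the following rectangles of $G$:
$$[1,2]\times[3,6],\quad\langle0,2\rangle,\quad[1,2]\times[0,2],\quad[0,2]\times[1,2],\quad\langle2,0\rangle,$$
$$[3,5]\times[1,2],\quad[3,4]\times[0,2],\quad\langle4,2\rangle,\quad[3,4]\times[3,6].$$
The list contains all corners of $C$, and its mirror image contains all corners of $C'$. The two lists are joined by further links. Indeed, $[0,1]\times[3,5]$ links $(1,3)$ to $(1,5)$, and symmetrically on the right. A single cell links $(i,5)$ to $(i+1,5)$ for each $1\le i\le N-2$.

Put $\xi=x_{(2,2)}$. It follows that
$$f_C\equiv g\,\xi^2,\qquad f_{C'}\equiv g'\xi^2\pmod L,\tag{7}$$
where $g$ and $g'$ are Laurent polynomials in the variables outside $Z$. Applying $\psi$ and using (6) shows that $\psi(g)$ and $\psi(g')$ are nonzero elements of $K(\lambda)$.

**Proof of C(3).** By (7), $(g\xi)^2\equiv gf_C \pmod L$, so $(g\xi)^2\in I_{P_N}S'$. By (6), $\psi$ maps $I_{P_N}S'$ into $(\varepsilon^2)$, whereas $\psi(g\xi)\notin(\varepsilon^2)$. So $I_{P_N}S'$ is not radical, and therefore neither is $I_{P_N}$. The first congruence in (7) uses only rectangles of $G$. The same argument, with $\psi$ restricted to the variables of $G$, shows that $I_G$ is not radical. ∎

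**Proof of C(2).** We show that
$$\operatorname{reg}K[P_N]\ge2N-22.\tag{8}$$
Together with (5), this gives $\operatorname{reg}K[P_N]-r(P_N)\ge N-33$.

*Step 1: a nonzero functional on syzygies.* For a syzygy $\sigma=(a_R)$, meaning that $\sum_Ra_Rf_R=0$ in $S$, put
$$\Phi(\sigma)=\sum_{R\supset C}\psi(a_Rf_R)\ \in\ K(\lambda)[\varepsilon]/(\varepsilon^3).$$
This map is $S$-linear, with $S$ acting through $\psi$. By (6), we also have $\Phi(\sigma)=-\sum_{R\supset C'}\psi(a_Rf_R)$.

By (7), $g'f_C-gf_{C'}\in L$. Clearing denominators with a monomial $\mu$ in the variables outside $Z$ gives a syzygy $\sigma$ with $\Phi(\sigma)=\psi(\mu g'f_C)\ne0$.

The inner minors are linearly independent quadrics, so they generate $I_{P_N}$ minimally. Their syzygies are therefore generated in degrees at most $\operatorname{reg}K[P_N]+2$. Hence $\Phi$ is nonzero on a homogeneous syzygy of some degree $D\le\operatorname{reg}K[P_N]+2$.

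*Step 2: reduction to a cycle.* Consider the graph whose vertices are the monomials of degree $D$. For each inner rectangle $R$ and each monomial $\nu$ of degree $D-2$, it has an edge joining the two terms of $\nu f_R$. The syzygies of degree $D$ form the cycle space of this graph over $K$. So $\Phi$ is nonzero on some cycle.

By the two formulas for $\Phi$, this cycle has an edge with $R\supset C$ and an edge with $R\supset C'$. Let $M$ be an endpoint of the first and $M'$ an endpoint of the second.

The $\zeta$-weight is constant along the cycle. It is at least 2, and it is less than 3 because $\Phi\ne0$. So $M$ and $M'$ each have exactly two factors indexed by $Z$. Those of $M$ have first coordinate at most $3$. Those of $M'$ have first coordinate at least $N-3$.

*Step 3: the degree bound.* For $5\le i\le N-7$ put
$$U_i=\begin{cases}\{i+1\}\times\{3,4\}&\text{if $i$ is odd},\\ \{i+1\}\times\{6,7\}&\text{if $i$ is even}.\end{cases}$$
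Let $\omega_i$ be the indicator function of $U_i\cup\{(a,b)\in Z:a\ge i+1\}$. Apart from the four mirror-image cells at which $\Delta\zeta\neq0$, the function $\Delta\omega_i$ is nonzero only at:

- $\langle i,2\rangle,\langle i+1,2\rangle,\langle i+1,4\rangle,\langle i,5\rangle$, if $i$ is odd;
- $\langle i,4\rangle,\langle i+1,5\rangle,\langle i,7\rangle,\langle i+1,7\rangle$, if $i$ is even.

None of these cells lies in $P_N$. So the $\omega_i$-weight is constant along the cycle, and $\omega_i(M)=\omega_i(M')\ge2$.

The two factors of $M$ indexed by $Z$ have $\omega_i$-weight $0$. Hence $M$ has at least two factors indexed by $U_i$, counted with multiplicity. The $N-11$ sets $U_i$ are disjoint from each other and from $Z$. Therefore $D\ge2(N-11)+2$, which gives (8). ∎

### 5.3. Zig-zag walks: proof of Theorem C(4)

We recall the definition from [MRR]. A *zig-zag walk* is a cyclic sequence of distinct inner rectangles $R_1,\dots,R_\ell$ with the following properties, indices being taken modulo $\ell$.

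- $R_{i-1}\cap R_i=\{v_i\}$, where $v_i$ and $v_{i+1}$ are adjacent corners of $R_i$.
- Let $z_i$ be the corner of $R_i$ opposite to $v_i$. For $i\ne j$, no inner rectangle contains both $z_i$ and $z_j$.

The first property forces $\ell\ge3$. It also forces $R_{i-1}$ and $R_i$ to lie in opposite quadrants at $v_i$.

Let $P$ be the following polyomino with 28 cells.

```
# # # # # # #
# . # # # . #
# # . # . # #
# . # . # . #
# # # # # # #
```

Let $Q$ be its outer frame of 20 cells, and let $Z=\{2,3,4,5\}\times\{2,3\}$. No vertex of $Q$ lies in $Z$.

**The ideal is not prime.** Every inner rectangle not contained in $Q$ has two adjacent corners in $Z$. By (E2), $I_Q$ has a minimal prime $\mathfrak q$ of height 20. By (E1), $I_P$ lies in the prime $(x_Z)+\mathfrak qS$, which has height 28. If $I_P$ were prime, it would have height 28 by (E2), and so it would equal this prime. That is impossible, since $I_P$ contains no variable.

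**There is no zig-zag walk.** Suppose there is one. No $v_i$ lies on the boundary of $[0,7]\times[0,5]$, by the condition on quadrants.

Suppose some $v_i$ lies on the line $y=1$. Then some $R_k$ lies in the bottom row $B$, and $v_k$ lies on $y=1$. The corners of $R_{k-1}$ adjacent to $v_k$ are $z_{k-1}$ and $v_{k-1}$, and one of them lies on $y=1$. In the first case $z_{k-1},z_k\in B$. In the second case $R_{k-2}\subset B$, so $z_{k-2},z_k\in B$. Both are forbidden. The same argument applies to the other three sides of the frame. Hence all $v_i$ lie in $Z$.

Call $R_k$ *low* if it lies in $y\le2$, and *high* if it lies in $y\ge3$. At each $v_i$, exactly one of $R_{i-1}$ and $R_i$ is low or high. A low rectangle has $z_k$ in the bottom row, and a high one has $z_k$ in the top row. So there is at most one of each. It follows that $\ell=4$, with one low and one high rectangle in opposite positions.

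Since $\langle3,1\rangle\notin P$, the top side of the low rectangle is $[2,3]\times\{2\}$ or $[4,5]\times\{2\}$. By symmetry assume the former. The $v_i$ are then the four corners of the missing cell $\langle2,2\rangle$. The high rectangle is $R=[2,3]\times[3,b]$ with $b\in\{4,5\}$. The rectangle joining $(3,2)$ and $(3,3)$ is the cell $R'=\langle3,2\rangle$.

If the walk goes from $(3,2)$ to $(3,3)$, the $z$-corner of $R'$ is $(4,3)$. The inner rectangle $[2,5]\times[3,5]$ contains this point and all of $R$.

If the walk goes the other way, the $z$-corner of $R$ is $(3,b)$. The inner rectangle $[3,4]\times[2,5]$ contains this point and all of $R'$.

Both cases contradict the definition. ∎
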